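\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\card}{card}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Regular Hilberg Processes: A Short Proof\\
  by Comparison with Independent Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  D\k{e}bowski showed that the stationary mean of a suitable random
  hierarchical association (RHA) process is a nonergodic regular
  Hilberg process, and he estimated its Shannon block entropy. We give
  a short and self-contained proof of this theorem. It rests on one
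  observation: seen through a finite window, the RHA process is close
  in total variation to a concatenation of independent blocks. This
  follows from the birthday bound, applied once at each level of the
  hierarchy, and it replaces all exact combinatorial formulas of the
  original argument. The proof also removes an iterated logarithm from
  the upper entropy bound. The block entropy has the exact order
  $m/(\log m)^{1/\beta-1}$, which is the largest possible for a regular
  Hilberg process with exponent $\beta$.
\end{abstract}

\section{Main ideas and results}
\label{secIntroduction}

Let $\A$ be a finite alphabet and let $\mu$ be a probability measure on
$\A^{\mathbb{N}}$ that is invariant under the shift $T$. We write
$\xi_i$ for the coordinates and $x_{i:j}$ for the string
$x_i\ldots x_j$. For $x\in\A^m$ and $B\subset\A^m$ we abbreviate
$\mu(x)=\mu(\xi_{1:m}=x)$ and $\mu(B)=\mu(\xi_{1:m}\in B)$. Logarithms
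are natural, and $H(\cdot)$ is the Shannon entropy of a random
variable. The block entropy and the entropy rate of $\mu$ are
\begin{align*}
  H_\mu(m):=H(\xi_{1:m}),
  \qquad
  h_\mu:=\lim_{m\to\infty}H_\mu(m)/m .
\end{align*}
The entropy $H_\mu(\mathcal{I})$ of the shift-invariant algebra
$\mathcal{I}=\{A:T^{-1}A=A\}$ is the supremum of $H(V)$ over all
$\mathcal{I}$-measurable variables $V$ with finitely many values
\cite{Debowski09}. It vanishes when $\mu$ is ergodic.

The maximal repetition $L(x)$ is the length of the longest string that
occurs in $x$ at two different positions, with overlaps allowed. The
topological entropy $H_{top}(\ell|x)$ is the logarithm of the number of
distinct substrings of $x$ of length $\ell$. From now on we fix
$0<\beta<1$ and put $\alpha:=1/\beta-1$.

\begin{definition}[\cite{Debowski17}]
  We call $\mu$ a \emph{regular Hilberg process with exponent $\beta$}
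  if, almost surely,
  \begin{align*}
    L(\xi_{1:m})=\Theta\bigl((\log m)^{1/\beta}\bigr),
    \qquad
    H_{top}(\ell|\xi_{1:\infty})=\Theta(\ell^\beta),
  \end{align*}
  and the lower bound on $L$ and the upper bound on $H_{top}$ do not
  depend on the realization.
\end{definition}

The interest in these conditions comes from Hilberg's hypothesis on the
entropy of natural language \cite{Hilberg90} and from measurements of
maximal repetition in texts \cite{Debowski15}. D\k{e}bowski
\cite{Debowski17} constructed processes that satisfy them, and our aim
is to reprove his main theorem more simply. We begin with two facts
that do not involve his construction. The first is the known duality
between the two statistics. It shows that only the upper bounds need to
be proved.

\begin{theorem}[cf.\ \cite{Debowski15,Debowski17}]
  \label{theoDuality}
  Let $x\in\A^{\mathbb{N}}$ and $C,D>0$.
  \begin{enumerate}
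  \item If $H_{top}(\ell|x)\le C\ell^\beta$ for all $\ell$, then
    $L(x_{1:m})\ge\floor{(\log m/(2C))^{1/\beta}}$ for all $m$ above a
    threshold that depends only on $C$ and $\beta$.
  \item If $L(x_{1:m})<D(\log m)^{1/\beta}$ for large $m$, then
    $H_{top}(\ell|x)=\Omega(\ell^\beta)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  When $L(x_{1:m})<\ell\le m$, the substrings of $x_{1:m}$ of length
  $\ell$ are all different, so $H_{top}(\ell|x)\ge\log(m-\ell+1)$. For
  (i), take $\ell=\floor{(\log m/(2C))^{1/\beta}}$. Then
  $H_{top}(\ell|x)\le\frac12\log m$, so the inequality fails for large
  $m$. For (ii), apply the inequality with
  $m=\floor{\exp((\ell/D)^\beta)}$.
\end{proof}

The second fact connects topological entropy with Shannon entropy. It
applies to every regular Hilberg process.

\begin{theorem}
  \label{theoVocabulary}
  Let $\mu$ be stationary and let $C>0$ be a constant such that, almost
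  surely, $H_{top}(\ell|\xi_{1:\infty})\le C\ell^\beta$ for all
  $\ell$. Then
  \begin{align*}
    H_\mu(\mathcal{I})\ge H_\mu(m)-Cm^\beta
    \quad\text{and}\quad
    H_\mu(m)=O\bigl(m/(\log m)^\alpha\bigr).
  \end{align*}
\end{theorem}
\begin{proof}
  Let $V_\ell$ be the set of strings of length $\ell$ that occur in
  $\xi_{1:\infty}$ infinitely often. This variable is
  $\mathcal{I}$-measurable and has finitely many values. Almost surely
  $\log\card V_\ell\le C\ell^\beta$ and, by the Poincar\'e recurrence
  theorem, $V_\ell$ contains every substring of $\xi_{1:\infty}$ of
  length $\ell$. Covering $\xi_{1:m}$ with $\ceil{m/\ell}$ such
  substrings, we get
  \begin{align}
    \label{TwoPart}
    H_\mu(m)\le H(V_\ell)+H(\xi_{1:m}|V_\ell)
    \le H(V_\ell)+\ceil{m/\ell}C\ell^\beta .
  \end{align}
  The first claim is the case $\ell=m$. For the second, take $m$ large
  and $\ell=\floor{(\log m/(2C))^{1/\beta}}$. Then $V_\ell$ can be
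  written as a list of $\floor{\sqrt m}$ strings, with repetitions if
  necessary, so $H(V_\ell)\le\ell\sqrt m\log\card\A$. Both terms on the
  right of (\ref{TwoPart}) are therefore $O(m/(\log m)^\alpha)$.
\end{proof}

We now recall the construction from \cite{Debowski17}. Its parameters,
called perplexities, are positive integers $(k_n)_{n\ge0}$ such that
\begin{align}
  \label{Admissible}
  k_{n-1}\le k_n\le k_{n-1}^2 .
\end{align}

\textbf{Step 1:} Put $W_0:=\A:=\{1,\ldots,k_0\}$. Given
$W_0,\ldots,W_{n-1}$, choose $W_n$ uniformly among the $k_n$-element
subsets of
\begin{align*}
  W_{n-1}W_{n-1}:=\{uv:u,v\in W_{n-1}\}.
\end{align*}
The set $W_n$, called the pool of level $n$, consists of $k_n$ strings
of length $2^n$. (In \cite{Debowski17} the elements of $W_{n-1}$ are
numbered and pairs of numbers are drawn, which gives the same pools.)

\textbf{Step 2:} Given all the pools, let the blocks $Z^n_j$, for
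$n\ge0$ and $j\ge1$, be independent, with $Z^n_j$ uniform on $W_n$. The
blocks with $j\ge2$ will only be used in the proof.

\begin{definition}[\cite{Debowski17}]
  The \emph{random hierarchical association (RHA) process} is the
  sequence of symbols $X=X_1X_2X_3\ldots$ obtained by the concatenation
  \begin{align*}
    X:=Z^0_1Z^1_1Z^2_1\ldots\,.
  \end{align*}
  Its \emph{stationary mean} is the stationary measure $\mu$ given by
  \begin{align}
    \label{Mean}
    \mu(B):=\lim_{N\to\infty}\frac1N\sum_{i=1}^N P(X_{i:i+m-1}\in B),
    \qquad B\subset\A^m .
  \end{align}
\end{definition}

Here is the theorem to be proved.

\begin{theorem}[cf.\ {\cite[Theorem 5]{Debowski17}}]
  \label{theoMain}
  Suppose that the perplexities satisfy (\ref{Admissible}) and, for
  some constants $a,b>0$ and all $n\ge0$,
  \begin{align}
    \label{Growth}
    a2^{\beta n}\le\log k_n\le b2^{\beta n}.
  \end{align}
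  Then the stationary mean $\mu$ of the RHA process exists, and:
  \begin{enumerate}
  \item $h_\mu=0$.
  \item There are constants $C_1,C_2>0$ such that for all $m\ge2$,
    \begin{align*}
      \frac{C_1m}{(\log m)^\alpha}\le H_\mu(m)\le
      \frac{C_2m}{(\log m)^\alpha}.
    \end{align*}
  \item $\mu$ is a regular Hilberg process with exponent $\beta$.
  \item $H_\mu(\mathcal{I})=\infty$, and $\mu$ is not ergodic.
  \end{enumerate}
\end{theorem}

This is somewhat stronger than the original statement, whose upper
bound in (ii) has an extra factor $(\log\log m)^\alpha$. The original
perplexities are $k_n=\floor{\exp(2^{\beta n})}$, which satisfy
(\ref{Growth}) with $a=1/2$ and $b=1$. For
$\beta\ge\log_2\log5\approx0.69$ they violate (\ref{Admissible}), since
$k_0=2$ and $k_1\ge5$, so they need a small adjustment. One may take
$k_0=2$ and $k_n=\min\{k_{n-1}^2,\floor{\exp(2^{\beta n})}\}$. By
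induction, this sequence satisfies (\ref{Admissible}) and
(\ref{Growth}) for every $\beta$, and it equals the original one
whenever the latter satisfies (\ref{Admissible}).

The proof in \cite{Debowski17} goes through eleven propositions. They
compute the joint law of adjacent blocks, the probability that aligned
blocks are distinct, and the entropy of the pools, and they transfer
estimates from $X$ to $\mu$. We know of no other proof. The
construction reappears in the monograph \cite{Debowski21}, which we
have not been able to consult. The multiperiodic processes of
\cite{Debowski23} were proposed as a simpler substitute, but they have
an infinite alphabet and do not yield Theorem \ref{theoMain}.

Our method is to stop the hierarchy at level $n$ and to concatenate
independent elements of $W_n$. For this truncated process, the bounds
we need are immediate. Adding the next level changes the law of a
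window of length $m$ by at most $m^2/k_{n+1}$, because a sample from a
random subset differs from a sample from the whole set only through
collisions. This one estimate gives the existence of $\mu$, the lower
bound on the block entropy, and the upper bound on the maximal
repetition. It also covers repeats at arbitrary offsets, which the
distinctness of aligned blocks used in \cite{Debowski17} does not by
itself exclude.

The ingredients are not new. The collision estimate is the classical
comparison of sampling with and without replacement \cite{Freedman77}.
Changing a tree one level at a time is the hybrid argument of
Goldreich, Goldwasser, and Micali \cite{GGM86}. The union bound for
repeats in Proposition \ref{propTruncated} is the one used for finite
energy processes in \cite[Theorem 2]{Debowski18}, cf.\
\cite{Shields97}. The count in Proposition \ref{propTop} and the
two-part bound (\ref{TwoPart}) are adapted from \cite[Propositions 4
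and 8]{Debowski17}, with $V_\ell$ taking the place of both the pools
and the ergodic decomposition. Our contribution is the comparison with
truncated processes and the resulting shorter route. No result of the
cited papers is assumed.

Section \ref{secTruncated} introduces the truncated processes. Section
\ref{secMean} compares them with the RHA process. Section
\ref{secBounds} derives three bounds for the stationary mean, and
Section \ref{secMain} deduces Theorem \ref{theoMain} from them.

\section{Auxiliary processes}
\label{secTruncated}

This section treats the process truncated at level $n$,
\begin{align*}
  X^{(n)}:=Z^0_1Z^1_1\ldots Z^{n-1}_1\;Z^n_1Z^n_2Z^n_3\ldots\,.
\end{align*}
The block $Z^n_j$ occupies positions $j2^n,\ldots,(j+1)2^n-1$, and
$X^{(n)}$ agrees with $X$ at all positions below $2^{n+1}$. For
$i\ge2^n$, the law of the window $X^{(n)}_{i:i+m-1}$ is periodic in $i$
with period $2^n$. Hence $X^{(n)}$ has the stationary mean
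\begin{align*}
  \mu_n(B):=2^{-n}\sum_{i=2^n}^{2^{n+1}-1}P(X^{(n)}_{i:i+m-1}\in B),
  \qquad B\subset\A^m .
\end{align*}

\begin{proposition}
  \label{propTruncated}
  For all $n\ge0$, $m\ge1$, and $x\in\A^m$,
  \begin{align}
    \label{Atom}
    \mu_n(x)&\le k_n^{-(m2^{-n}-2)},
    \\
    \label{Repeat}
    \mu_n\bigl(L(\xi_{1:m})\ge2^{n+1}\bigr)&\le m^2/k_n .
  \end{align}
\end{proposition}
\begin{proof}
  It is enough to prove both bounds for a fixed window
  $X^{(n)}_{i:i+m-1}$ with $i\ge2^n$, conditionally on the pools.
  Whatever the symbols to its left, a block $Z^n_j$ takes any
  prescribed value with probability at most $1/k_n$. The window
  contains at least $m2^{-n}-2$ whole blocks, which gives (\ref{Atom}).

  Next, fix two substrings of the window of length $2^{n+1}$, starting
  at positions $s<t$. The later one contains a whole block $Z^n_j$. If
  the substrings are equal, then each symbol of this block copies the
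  symbol $t-s$ places earlier. Reading from left to right, we see that
  the symbols preceding the block leave only one possible value for
  it, even if the substrings overlap. So the substrings are equal with
  probability at most $1/k_n$. There are at most $m^2$ pairs $(s,t)$,
  which gives (\ref{Repeat}).
\end{proof}

\section{Stationary mean}
\label{secMean}

We come to the central step, the comparison of $X$ with $X^{(n)}$. Put
\begin{align*}
  \delta_n:=\sum_{q\ge n}1/k_q .
\end{align*}

\begin{proposition}
  \label{propCompare}
  If $\delta_0<\infty$, then the stationary mean $\mu$ exists and, for
  all $n\ge0$, $m\ge1$, and $B\subset\A^m$,
  \begin{align}
    \label{Compare}
    |\mu(B)-\mu_n(B)|\le m^2\delta_{n+1}.
  \end{align}
\end{proposition}
\begin{proof}
  We first show that for all $q\ge1$ and $i\ge1$,
  \begin{align}
    \label{OneLevel}
    \bigl|P(X^{(q)}_{i:i+m-1}\in B)-P(X^{(q-1)}_{i:i+m-1}\in B)\bigr|
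    \le\epsilon:=m^2/k_q .
  \end{align}
  We may assume $\epsilon<1$. Condition on $W_0,\ldots,W_{q-1}$ and on
  the prefix $Z^0_1\ldots Z^{q-1}_1$ common to the two sequences. Cut
  the rest of each sequence into pieces of length $2^q$, and put
  $S:=W_{q-1}W_{q-1}$. In $X^{(q-1)}$, the pieces are drawn
  independently and uniformly from $S$. In $X^{(q)}$, they are drawn
  independently and uniformly from $W_q$, a uniformly random
  $k_q$-element subset of $S$.

  The window is the same function, in both cases, of the $r\le m$
  pieces that it meets. In both cases, the joint law of these pieces is
  invariant under permutations of $S$, and the probability that some
  two of them coincide is at most $\binom r2/k_q\le\epsilon$. By the
  invariance, given that no two coincide, their law is the uniform
  distribution $U$ on $r$-tuples of distinct elements of $S$. Thus both
  laws have the form $(1-\epsilon)U+\epsilon Q$, each with its own
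  probability measure $Q$. They therefore differ by at most $\epsilon$
  on any event, which proves (\ref{OneLevel}).

  For large $q$ the windows of $X^{(q)}$ and $X$ are identical, so
  summing (\ref{OneLevel}) over $q>n$ gives
  \begin{align*}
    \bigl|P(X_{i:i+m-1}\in B)-P(X^{(n)}_{i:i+m-1}\in B)\bigr|
    \le m^2\delta_{n+1}.
  \end{align*}
  Hence every limit point of the averages in (\ref{Mean}) lies within
  $m^2\delta_{n+1}$ of $\mu_n(B)$. Since $\delta_n\to0$, the limit
  exists, and it satisfies (\ref{Compare}). Finally,
  $\sum_{c\in\A}\mu(xc)=\mu(x)=\sum_{c\in\A}\mu(cx)$ by (\ref{Mean}),
  so the limits define a stationary measure by the Kolmogorov extension
  theorem.
\end{proof}

\section{Bounds for the stationary mean}
\label{secBounds}

In this section we assume (\ref{Growth}). Consecutive terms of the
series $\sum_q\exp(-a2^{\beta q})$ have ratio at most
$\exp(-a(2^\beta-1))<1$, so
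\begin{align}
  \label{Tail}
  \delta_n=O\bigl(\exp(-a2^{\beta n})\bigr).
\end{align}
In particular, $\mu$ exists. Our first bound is a direct count.

\begin{proposition}
  \label{propTop}
  There is a constant $C$ such that, $\mu$-almost surely,
  $H_{top}(\ell|\xi_{1:\infty})\le C\ell^\beta$ for all $\ell\ge1$.
\end{proposition}
\begin{proof}
  Let $n=\ceil{\log_2\ell}$. From position $2^n$ on, $X$ is a
  concatenation of elements of $W_n$. A substring of length $\ell$ of
  such a concatenation is specified by two elements of $W_n$ and an
  offset, so there are at most $2^nk_n^2$ of them. By (\ref{Mean}), any
  string $x$ with $\mu(x)>0$ occurs in this part of some realization of
  $X$. Hence
  \begin{align*}
    H_{top}(\ell|x)\le n\log2+2b2^{\beta n}\le C\ell^\beta
  \end{align*}
  for a suitable constant $C$. Almost surely, this applies to all
  prefixes of $\xi_{1:\infty}$.
\end{proof}

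The other two bounds are inherited from the truncated process.

\begin{proposition}
  \label{propTransfer}
  There is a constant $D$ such that, $\mu$-almost surely,
  $L(\xi_{1:m})<D(\log m)^{1/\beta}$ for large $m$. Moreover,
  $H_\mu(m)=\Omega(m/(\log m)^\alpha)$.
\end{proposition}
\begin{proof}
  For $m\ge2$, let $n=n(m)\ge0$ be the least integer with
  $a2^{\beta n}\ge4\log m$. By minimality, (\ref{Growth}), and
  (\ref{Tail}),
  \begin{align*}
    2^n=O\bigl((\log m)^{1/\beta}\bigr),
    \qquad k_n\ge m^4,
    \qquad m^2\delta_n=O(m^{-2}).
  \end{align*}
  Adding (\ref{Repeat}) and (\ref{Compare}), we obtain
  \begin{align*}
    \mu\bigl(L(\xi_{1:m})\ge2^{n+1}\bigr)\le m^2\delta_n=O(m^{-2}),
  \end{align*}
  and the first claim follows from the Borel--Cantelli lemma.

  For the second claim, put $M:=k_n^{m2^{-n}-2}$ and
  $B:=\{x\in\A^m:\mu(x)>4/M\}$. This set has at most $M/4$ elements, so
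  $\mu_n(B)\le1/4$ by (\ref{Atom}). By (\ref{Compare}), $\mu(B)\le1/2$
  for large $m$. Outside $B$ we have $-\log\mu(x)\ge\log(M/4)$.
  Therefore, for large $m$,
  \begin{align*}
    H_\mu(m)\ge\tfrac12\log(M/4)\ge2(m2^{-n}-2)\log m-\log2 ,
  \end{align*}
  which is $\Omega(m/(\log m)^\alpha)$.
\end{proof}

\section{Main result}
\label{secMain}

It remains to collect the estimates.

\begin{proof}[Proof of Theorem \ref{theoMain}]
  The stationary mean exists by Proposition \ref{propCompare} and
  (\ref{Tail}). By Proposition \ref{propTop}, it satisfies the
  hypothesis of Theorem \ref{theoVocabulary}.
  \begin{enumerate}
  \item Theorem \ref{theoVocabulary} gives
    $H_\mu(m)/m=O((\log m)^{-\alpha})$, which tends to zero.
  \item For large $m$, the upper bound is in Theorem
    \ref{theoVocabulary} and the lower bound is in Proposition
    \ref{propTransfer}. Since $H_\mu(1)\le H_\mu(m)\le mH_\mu(1)$, all
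    block entropies are then positive, so the constants can be adjusted
    to cover every $m\ge2$.
  \item The upper bounds on $H_{top}$ and $L$ are in Propositions
    \ref{propTop} and \ref{propTransfer}. Theorem \ref{theoDuality}
    turns them into the two lower bounds. The constant $C$ is not
    random, so the upper bound on $H_{top}$ and the lower bound on $L$
    do not depend on the realization.
  \item By Theorem \ref{theoVocabulary} and (ii), for every $m\ge2$,
    \begin{align*}
      H_\mu(\mathcal{I})\ge\frac{C_1m}{(\log m)^\alpha}-Cm^\beta .
    \end{align*}
    The right-hand side is unbounded. Thus
    $H_\mu(\mathcal{I})=\infty$, which rules out ergodicity. \qedhere
  \end{enumerate}
\end{proof}

\end{document}
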